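\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage{xspace}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\draw}{\textsc{Draw}\xspace}
\newcommand{\credit}{\textsc{Credit}\xspace}
\newcommand{\seed}{\textsc{Seed}\xspace}

\title{Tight Bounds for Weighted Paging and Generalized Caching\\ with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to constant factors, the competitive ratio of weighted paging with next-arrival predictions at every level of prediction error. Let $k$ be the cache size, $\ell\ge 2$ the number of weight classes, and $\eps$ the total weight of requests that arrive out of their predicted order. The optimal ratio is $\Theta(\Lambda)$ for deterministic algorithms and $\Theta(\log \Lambda)$ for randomized algorithms, where $\Lambda=\min\{k,\ell+\eps/\OPT\}$. The best previous randomized bound, due to Bansal et al.\ (SODA 2022), was $O(\min\{\log k,\ \log\ell+\ell\eps/\OPT\})$, so the dependence on the error improves exponentially. Our upper bounds also hold for generalized caching, where pages have both sizes and weights. In particular, in the two standard models of caching with sizes (Bit and Fault), exact predictions reduce the randomized competitive ratio from $\Theta(\log k)$ to $\Theta(\log\log k)$.
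\end{abstract}

\section{Introduction}
In the paging problem, requests for pages arrive online, and each requested page must be placed in a cache of capacity $k$. The algorithm decides what to evict, and it pays for its evictions. In \emph{weighted paging}, the price of an eviction depends on the page. In \emph{generalized caching}, pages also occupy different amounts of space, as files do in a web cache. For all three problems, the optimal competitive ratio is $k$ for deterministic algorithms and $\Theta(\log k)$ for randomized algorithms~\cite{ST,Fiat,Young,BBNw,ACER}.

A learned cache tries to do better by forecasting when each page will return (see, e.g.,~\cite{LRB}). Lykouris and Vassilvitskii~\cite{LV} formalized this as follows: every request comes with a possibly wrong prediction of the next time that the same page will be requested. Following Jiang, Panigrahi, and Sun~\cite{JPS}, we call this the \emph{per-request prediction} (PRP) model. When all pages are alike, exact predictions allow the algorithm to run Belady's optimal rule~\cite{Belady}, which evicts the page that returns last.

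Jiang et al.\ asked what these predictions are worth when pages have weights, and whether their benefit can survive errors. Their answer was negative in the worst case: with $k+1$ geometrically increasing weights, even exact predictions give no asymptotic advantage. This construction needs weights exponential in $k$. Bansal, Coester, Kumar, Purohit, and Vee~\cite{BCKPV} then showed that with only $\ell$ distinct weights, exact predictions give the ratios $\ell$ and $\Theta(\log\ell)$.

Two questions remain. First, how much error can be tolerated? The guarantee in~\cite{BCKPV} charges each misordered request $\ell$ times its weight. Thus, errors of total weight $(\log k/\ell)\cdot\OPT$ already erase the advantage of the randomized algorithm. Second, do predictions help when pages have sizes? To our knowledge, no ratio of $o(\log k)$ was known in the Bit or Fault model, even with exact predictions.

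We answer both questions. The effect of the predictions is to replace $k$, in both classical bounds, by the number of classes of pages plus the normalized prediction error. This holds for generalized caching, and it cannot be improved even for weighted paging. Our analysis is a short charging argument, so it also addresses the request in~\cite{BCKPV} for a simpler $O(\log\ell)$-competitive algorithm.

\subsection{Overview of the model and our results}
Every page $p$ has an integer size $s(p)\in[1,k]$ and a weight $w(p)>0$. The cache has integer capacity $k\ge2$ and is initially empty, and evicting $p$ costs $w(p)$. Weighted paging is the case of unit sizes. We write $\OPT$ for the optimal offline cost and assume that it is positive. Randomized algorithms face an oblivious adversary.

The pages are known in advance and are partitioned into at most $\ell$ \emph{classes}, where $\ell\geq 2$. Within a class, any two sizes and any two weights differ by a factor of at most $2$. Any such partition can be used. For instance, if the weights lie in $[1,W]$, we can take $\ell=O(\log 2W)$ for weighted paging and $\ell=O(\log k\cdot\log 2W)$ for generalized caching.

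At time $t=1,\dots,T$, the algorithm receives a request $p_t$ and an integer prediction $\pi_t$. Let $\nxt(t)$ be the time of the next request for $p_t$, or $T+1$ if there is none. The usual weighted $\ell_1$ error is
\[
\eta=\sum_t w(p_t)\cdot\err(t),\qquad\text{where }\err(t)=\bigl|\min\{\pi_t,T+1\}-\nxt(t)\bigr|.
\]
A prediction is \emph{exact} if $\err(t)=0$. We mainly use a more forgiving measure from~\cite{BCKPV}, which depends only on the order of the predictions within each class.

\begin{center}
\fbox{\begin{minipage}{0.96\linewidth}
{\bf Surprises:} A repeat request for page $p$ is a \emph{surprise} if, just before it, another page of the same class has a pending prediction that is no later than the pending prediction of $p$. We let $\eps$ denote the total weight of the surprises, and define
\[
\Lambda=\min\{k,\ \ell+\eps/\OPT\}.
\]
\end{minipage}}
\end{center}

For example, suppose pages $a$ and $b$ of one class are predicted to return at times $10$ and $7$, respectively. If $a$ returns first, then its request is a surprise. We always have $\eps\le3\eta$ (Lemma~\ref{lem:errors}), so our upper bounds remain true with $\eta$ in place of $\eps$.\footnote{The definition in~\cite{BCKPV} does not require the other prediction to be pending yet, so for the same classes our $\eps$ is at most theirs.} Our main result is the following.

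\begin{theorem}\label{thm:upper}
For generalized caching with PRP, there is a deterministic algorithm with cost $O(\Lambda)\cdot\OPT$, and there is a randomized algorithm with expected cost $O(\log\Lambda)\cdot\OPT$.
\end{theorem}

Neither algorithm is told the error, and the bounds have no additive term. The randomized algorithm uses $O(\log k)$ random bits in total. Both bounds are tight for all values of the parameters, even if additive terms are allowed.

\begin{theorem}\label{thm:lower}
Let $k,\ell\ge2$ and $\rho\ge0$. For weighted paging with PRP on inputs with at most $\ell$ distinct weights and $\eps\le\rho\cdot\OPT$, every deterministic algorithm has competitive ratio $\Omega(\min\{k,\ell+\rho\})$, and every randomized algorithm has competitive ratio $\Omega(\log\min\{k,\ell+\rho\})$. The randomized bound also holds with $\eta$ in place of $\eps$.
\end{theorem}

Next, we consider the two standard objectives for pages with sizes~\cite{Irani}. The \emph{Fault model} counts misses, so $w(p)=1$. The \emph{Bit model} counts the data transferred, so $w(p)=s(p)$. In both models, $1+\lfloor\log_2k\rfloor$ classes always suffice, so we need no assumption on the instance.

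\begin{theorem}\label{thm:bitfault}
In both the Bit model and the Fault model, the optimal randomized competitive ratio with exact PRP is $\Theta(\log\log k)$. The upper bound continues to hold whenever $\eps\le(\log k)^{O(1)}\cdot\OPT$.
\end{theorem}

Finally, we give two further guarantees for the same randomized algorithm.

\begin{theorem}\label{thm:additive}
The randomized algorithm of Theorem~\ref{thm:upper} has expected cost
\begin{enumerate}
\item[(a)] $O(\log R\cdot\OPT+\eps/R)$, simultaneously for all $R\ge\ell$, and
\item[(b)] $O(\log\ell\cdot\OPT+\log k\cdot B)$, where $B$ is the total weight of the requests whose predictions are not exact.
\end{enumerate}
\end{theorem}

Jiang et al.\ showed that a ratio of $o(\log k)$ is incompatible with sublinear dependence on the error, using $\Theta(k)$ weights. Part~(a) shows that the two are compatible as soon as $\ell=k^{o(1)}$. With $R=\ell$, it replaces the error term $\ell\eps$ of~\cite{BCKPV} by $\eps/\ell$. Part~(b) addresses a weakness of both error measures: a single page that is long overdue can make $\eps$ and $\eta$ arbitrarily large. Such a page adds only $O(\log k)$ times its weight to our bound.

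\subsection{Related work}
The classical bounds are due to Sleator and Tarjan~\cite{ST} and Fiat et al.~\cite{Fiat} for unweighted paging, and the randomized bound for weighted paging is due to Bansal, Buchbinder, and Naor~\cite{BBNw}. For generalized caching, Cao and Irani~\cite{CI} and Young~\cite{Young} gave $k$-competitive algorithms. Bansal, Buchbinder, and Naor~\cite{BBNg} gave an $O(\log^2k)$-competitive randomized algorithm, which Adamaszek et al.~\cite{ACER} improved to $O(\log k)$. We take from~\cite{BBNw,BBNg} the covering formulation, the use of knapsack cover inequalities, and multiplicative growth of fractional evictions. Rounding with constant loss for generalized caching was first achieved in~\cite{ACER}; we prove the version that we need.

For unweighted paging with PRP, the bounds of~\cite{LV} were improved by Rohatgi~\cite{Rohatgi} and Wei~\cite{Wei}. Rohatgi obtained the ratio $O(\log(2+\eta/\OPT))$ by a marking argument, and Wei obtained $O(1+\eta/(k\cdot\OPT))$. Theorem~\ref{thm:lower} shows that dividing the error by $k$ is impossible once there are two weights.

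The closest earlier results are those of~\cite{JPS,BCKPV}. The randomized lower bound of~\cite{JPS} was found independently by Antoniadis et al.~\cite{ACEPS}. Jiang et al.\ also gave a $2$-competitive algorithm in a stronger model that reveals all requests until the current page returns. The precise ratios in~\cite{BCKPV} are $O(\min\{k,\ell+\ell\eps/\OPT\})$ and $O(\min\{\log k,\log\ell+\ell\eps/\OPT\})$, both for unit sizes. Recently, Chawla and Christou~\cite{CC} obtained a constant ratio for weighted paging with PRP when the requests are independent draws from a known distribution.

We borrow three further ideas. Evicting the farthest page of each class, at a rate inversely proportional to its weight, is the deterministic algorithm of~\cite{BCKPV}. Applying Belady's rule to classes of nearly equal size goes back to Irani's offline $O(\log k)$-approximations for the Bit and Fault models~\cite{Irani}. Using predictions to accelerate a multiplicative update appears in the work of Bamas, Maggiori, and Svensson~\cite{BMS}. The only earlier result that we use without proof is the lower bound of~\cite{JPS}, stated as Lemma~\ref{lem:jps}.

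\paragraph*{Roadmap}
In Section~\ref{sec:cover}, we restate caching as a covering problem. Section~\ref{sec:det} proves the deterministic part of Theorem~\ref{thm:upper}. Section~\ref{sec:rand} proves the randomized part, which implies the upper bound in Theorem~\ref{thm:bitfault}, as well as Theorem~\ref{thm:additive}. The lower bounds in Theorems~\ref{thm:lower} and~\ref{thm:bitfault} are proven in Section~\ref{sec:lower}.

\section{The Covering Formulation}\label{sec:cover}
The request at time $t$ starts a \emph{gap} $I$, which \emph{closes} at time $\nxt(I)=\nxt(t)$ and is \emph{open} at all times strictly between $t$ and $\nxt(t)$. The gap inherits the size, weight, and class of $p_t$, and we write $\pi(I)=\pi_t$ and $\err(I)=\err(t)$. Sizes and weights of sets of gaps are defined by summation. Let $A_t$ be the set of gaps open at time $t$, and let
\[
d_t=s(A_t)+s(p_t)-k.
\]
Previously requested pages of total size at least $d_t$ must be out of the cache at time $t$. Note that $d_t\le s(A_t)$.

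A set $F$ of gaps is \emph{feasible} if $s(F\cap A_t)\ge d_t$ for all $t$. The gaps during which an optimal algorithm evicts the corresponding page form a feasible set of weight at most $\OPT$. Conversely, suppose that at each time $t$ we choose, online, a set $E_t\subseteq A_t$ with $s(E_t)\ge d_t$. We can then serve $p_t$ by evicting those pages of $E_t$ that are still in the cache, and the total cost is $w(\bigcup_tE_t)$. Hence we speak of evicting gaps, and we call a gap \emph{cached} if it has not been evicted.

\begin{definition}
A gap $J$ \emph{overtakes} a gap $I$ if they are in the same class, $\pi(I)\le\pi(J)$, and $I$ is open at the time that $J$ closes.
\end{definition}

A request is a surprise exactly when the gap that it closes overtakes some gap.

\begin{lemma}\label{lem:errors}
If $J$ overtakes $I$, then their predictions are not both exact. Furthermore, $\eps\le3\eta$.
\end{lemma}
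\begin{proof}
Suppose $J$ overtakes $I$ and $\err(J)=0$. Then $\pi(I)\le\pi(J)=\nxt(J)<\nxt(I)$, which proves the first claim. At most one gap closes at each time up to $T$, so for a fixed $I$ there are at most $\err(I)$ such gaps $J$, each of weight at most $2w(I)$. Thus, the overtaking gaps with exact predictions have total weight at most $2\eta$. The gaps with inexact predictions have total weight at most $\eta$.
\end{proof}

Suppose that a set $S\subseteq A_t$ has been evicted and that the \emph{deficit} $D=d_t-s(S)$ is positive. We define the \emph{rate} of a gap $I\in A_t\setminus S$ as
\[
r(I)=\min\{1,\ s(I)/D\}.
\]
Part (b) of the next lemma is the knapsack cover inequality.

\begin{lemma}\label{lem:rates}
(a) We have $\sum_{I\in A_t\setminus S}r(I)\le k$. (b) If $P\subseteq A_t$ and $s(P)\ge d_t$, then $\sum_{I\in P\setminus S}r(I)\ge1$.
\end{lemma}
\begin{proof}
Since $D$ is a positive integer, $s(A_t\setminus S)=D+k-s(p_t)\le D+k-1\le kD$, which gives (a). For (b), either some gap in $P\setminus S$ has rate $1$, or the sum equals $s(P\setminus S)/D\ge1$.
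\end{proof}

\paragraph*{The clock}
Each of our algorithms has a real-valued \emph{clock}, distinct from the request time $t$. It starts at $0$, is never reset, and runs only while the algorithm is making room for a request. Events that fall on the same clock value are all processed, one at a time, before the algorithm decides whether to stop the clock. We write $\tau$ for the final value of the clock, and $W_i$ for the largest weight in class $i$. Each analysis has two steps: we bound the cost in terms of $\tau$, and then we bound $\tau$ in terms of $\OPT$.

\section{The Deterministic Algorithm}\label{sec:det}
In this section, we prove the following theorem.

\begin{theorem}\label{thm:det}
There is a deterministic algorithm with cost at most $2\min\{k\cdot\OPT,\ 8\ell\cdot\OPT+2\eps\}$.
\end{theorem}

The idea is that we need not evict the same gaps as the optimal solution. If it evicts $I$, then we can equally well evict two gaps of the same class that stay open as long as $I$ does, because their total size is at least $s(I)$. We call these gaps the \emph{partners} of $I$. The gap with the largest prediction is a candidate partner for every cached open gap of its class. If it closes too early, then we observe a surprise, which pays for a replacement.

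\paragraph*{The \draw algorithm}
To \emph{draw} from a class is to evict its cached open gap with the largest prediction, if there is one. Ties are broken arbitrarily. At time $t$, after updating the set of open gaps, the algorithm does the following:
\begin{enumerate}
\item If the request is a surprise, draw from the class of $p_t$.\label{step:surprise}
\item Run the clock while the evicted open gaps have total size less than $d_t$. Whenever the clock reaches a positive multiple of $W_i$ (a \emph{tick} of class $i$), draw from class $i$.
\end{enumerate}

\begin{lemma}\label{lem:draw}
The cost of \draw is at most $8\ell\cdot\OPT+2\eps$.
\end{lemma}
\begin{proof}
Step~\ref{step:surprise} costs at most $2\eps$ in total, and the ticks of each class cost at most $\tau$. It remains to show that $\tau\le8w(F)$ for every feasible set $F$.

We assign at most two partners to every cached open gap $I\in F$. Each partner $J$ will be an evicted open gap outside $F$, in the class of $I$, with $\pi(J)\ge\pi(I)$, and assigned to no other gap. The partners of $I$ are released when $I$ closes or is evicted. We say that $I\in F$ is \emph{waiting} if it is open, is cached, and has fewer than two partners. Partners are assigned in two situations:
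\begin{itemize}
\item A tick is \emph{useful} if its class has a waiting gap. Fix one such gap $I$. Since $I$ itself can be drawn, the tick evicts a gap $J$ with $\pi(J)\ge\pi(I)$. If $J\notin F$, then $J$ becomes a partner of $I$.
\item If a current partner of $I$ closes, then it overtakes $I$. So Step~\ref{step:surprise} evicts a gap $J$ of the same class with $\pi(J)\ge\pi(I)$. If $J\notin F$, then $J$ replaces the lost partner.
\end{itemize}

Let $F_i$ be the part of $F$ in class $i$. Let $\Phi_i\geq 0$ be the sum, over the cached open gaps in $F_i$, of three minus the number of partners. It increases by $3$ when a gap of $F_i$ opens. In both situations above, the draw decreases $\Phi_i$ by at least $1$, since it either adds a partner or removes a term of the sum. In the second situation, this cancels the increase due to the lost partner. No other event increases $\Phi_i$, so class $i$ has at most $3|F_i|$ useful ticks.

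The ticks of class $i$ divide the clock into \emph{periods} of length at most $W_i$. Consider a period in which the clock runs while some $I\in F_i$ is waiting. Step~\ref{step:surprise} never gives $I$ a net gain in partners. So either the period ends in a useful tick, or one of the following happens first: $I$ closes, $I$ is evicted, or the input ends. The latter case occurs in at most one such period for each $I$. Therefore, gaps of class $i$ are waiting for a total clock time of at most $4|F_i|W_i\le8w(F_i)$.

Finally, suppose that no gap is waiting. Then every gap in $F\cap A_t$ is either evicted or has two evicted partners of its own, each of at least half its size. The evicted open gaps thus have total size at least $s(F\cap A_t)\ge d_t$, and the clock is stopped. Summing over the classes gives $\tau\le8w(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We combine \draw with \credit, a variant of the algorithms in~\cite{CI,Young} that ignores the predictions. While its deficit is positive, \credit runs its own clock. Every cached open gap $I$ earns credit at rate $r(I)$ and is evicted when its credit reaches $w(I)$. By Lemma~\ref{lem:rates}(a), the cost is at most $k\tau$. By Lemma~\ref{lem:rates}(b), the gaps of a feasible set $F$ together earn credit at rate at least $1$, so $\tau\le w(F)$. Hence \credit costs at most $k\cdot\OPT$.

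The combination is standard (cf.~\cite{FRR}). We simulate both algorithms, and we let $E_t$ be the evicted open gaps of the one that has paid less after serving $p_t$. At the last time that an algorithm is selected, its cost is at most the final cost of either algorithm. Thus, $w(\bigcup_tE_t)$ is at most twice the smaller final cost.
\end{proof}

\section{The Randomized Algorithm}\label{sec:rand}
The \draw algorithm loses a factor of $\ell$ because it pays for a whole eviction in every class, although only one class may have a waiting gap. To avoid this, we evict only a small fraction of the chosen gap, which we call a \emph{seed}, and let this fraction double repeatedly as the clock runs. A seed of value $\delta$ is cheaper by a factor of $1/\delta$, yet it becomes a whole eviction after only $\log_2(1/\delta)$ doublings. Taking $\delta\approx1/\ell$ gives the ratio $O(\log\ell)$ for exact predictions.

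Seeds also absorb errors. Suppose we plant them $R$ times as often, and make them smaller by a factor polynomial in $R$. Each seed then needs $O(\log R)$ additional doublings, but a seed that closes too early wastes only a $1/R$ fraction of the clock time that it did before. This leads to the bound $O(\log R\cdot\OPT+\eps/R)$ for $R\geq\ell$. Since the error is unknown, we use all scales $R=2^j$ at once. The analysis can then choose a separate scale for every gap of the optimal solution, which gives the following theorem.

\begin{theorem}\label{thm:master}
There is a randomized algorithm with the following property. Let $F$ be any feasible set, and choose any $R_I\in[\ell,\infty]$ for each $I\in F$. For each gap $J$, let $R^*_J$ be the minimum of $R_I$ over the gaps $I\in F$ that $J$ overtakes, or $\infty$ if there are none. Then the expected cost is
\[
O\left(\sum_{I\in F}w(I)\log\min\{k,R_I\}+\sum_J\frac{w(J)}{R^*_J}\right).
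\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:additive}]
The deterministic bound follows from Theorem~\ref{thm:det}. Let $F$ be feasible with $w(F)\le\OPT$. Setting every $R_I=R$ bounds the expected cost by $O(\log\min\{k,R\}\cdot\OPT+\eps/R)$. This proves Theorem~\ref{thm:additive}(a), and the choice $R=\ell+\eps/\OPT$ proves Theorem~\ref{thm:upper}. For Theorem~\ref{thm:additive}(b), set $R_I=\ell$ if the prediction of $I$ is exact, and $R_I=\infty$ otherwise. By Lemma~\ref{lem:errors}, every $J$ with finite $R^*_J$ has an inexact prediction, so the second sum is at most $B$.
\end{proof}

\subsection{The Fractional Algorithm}
Let $h=\lceil\log_8k\rceil$ and $N=8^h$, so that $k\le N<8k$. Every gap $I$ has a \emph{value}
\[
x_I\in\{0,\ 1/N,\ 2/N,\ 4/N,\ \dots,\ 1\},
\]
which is initially $0$ and never decreases. The gap is \emph{saturated} if $x_I=1$. Throughout this section, $S$ is the set of saturated open gaps, and the deficit $D$ and the rates $r(I)$ refer to the current $S$. We say that $x$ is \emph{safe} if
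\[
D\le0\qquad\text{or}\qquad\sum_{I\in A_t\setminus S}r(I)\,x_I\ge7.
\]
We let $\cost(x)=\sum_Iw(I)x_I$, where each $x_I$ takes its final value.

\paragraph*{The \seed algorithm}
A \emph{level} is an integer $j$ with $\log_2\ell\le j\le h$. (Every level is at least $1$, and there may be no levels.) Each gap has a credit balance, which starts at $0$ and is reset to $0$ whenever its value changes. At time $t$, the algorithm updates the set of open gaps and then runs the clock until $x$ is safe. While the clock runs, it applies two rules:
\begin{enumerate}
\item \emph{Growth.} Every unsaturated open gap $I$ earns credit at rate $r(I)$. When its balance reaches $w(I)$, set $x_I=\max\{2x_I,1/N\}$.
\item \emph{Seeding.} For every class $i$ and level $j$, an \emph{$(i,j)$-tick} occurs whenever the clock reaches a positive multiple of $2^{-j}W_i$. At this tick, consider the open gaps of class $i$ whose value is less than $8^{-j}$. If there are any, \emph{seed} one with the largest prediction by raising its value to $8^{-j}$.
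\end{enumerate}

Every change to a positive value at least doubles it, and a gap $I$ earns at most $w(I)$ credit while its value is unchanged. This gives the following facts:
\begin{equation}\label{eq:credit}
\begin{aligned}
&\text{a gap $I$ earns at most $(3h+1)\,w(I)$ credit in total,}\\
&\text{and at most $3j\,w(I)$ credit once its value is at least $8^{-j}$.}
\end{aligned}
\end{equation}
In particular, every request is served after finite clock time, since the rates are at least $1/d_t$ and $x$ is safe once all open gaps are saturated.

\begin{lemma}\label{lem:fraccost}
The \seed algorithm satisfies $\cost(x)\le9\tau$.
\end{lemma}
\begin{proof}
A growth step from value $x_I$ costs at most $w(I)(x_I+1/N)$, and it occurs after $I$ has earned $w(I)$ credit at this value. So the total cost of growth is at most the integral, over clock time, of
\[
\sum_{I\in A_t\setminus S}r(I)\left(x_I+\frac1N\right)\le7+\frac kN\le8.
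\]
Here we used Lemma~\ref{lem:rates}(a) and the fact that $x$ is unsafe while the clock runs.

There are at most $2^j\tau/W_i$ ticks of type $(i,j)$, and each costs at most $8^{-j}W_i$. Since $\ell\le2^j$, the ticks of level $j$ cost at most $\ell\,4^{-j}\tau\le2^{-j}\tau$ over all classes. Summing over $j\ge1$, seeding costs at most $\tau$.
\end{proof}

The main step of the analysis is the following bound on the clock.

\begin{proposition}\label{prop:clock}
Let $F$ be feasible, and let $j(I)\ge\log_2\ell$ be an integer or $\infty$ for each $I\in F$. For each gap $J$, let $j^*(J)$ be the minimum of $j(I)$ over the gaps $I\in F$ that $J$ overtakes, or $\infty$ if there are none. Then
\[
\tau\le26\sum_{I\in F}w(I)\min\{j(I),h\}+4\sum_Jw(J)\,2^{-j^*(J)}.
\]
\end{proposition}

We also need a rounding lemma, which we prove in Section~\ref{sec:round}.

\begin{lemma}\label{lem:round}
Suppose that the values $x$ are produced online and are safe at the end of every time step. Then there is a randomized online algorithm with expected cost at most $43\cdot\cost(x)$. Its only random choice is a uniform element of $\{1,\dots,N\}$.
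\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
By Lemmas~\ref{lem:fraccost} and~\ref{lem:round}, rounding \seed gives expected cost $O(\tau)$. Now apply Proposition~\ref{prop:clock} with $j(I)=\lceil\log_2R_I\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clock}]
We again assign partners to the gaps of $F$. This time we use hindsight to reject the seeds that close too early, so the assignments are permanent.

A gap $I\in F$ is \emph{waiting} if it is open, $j(I)\le h$, $x_I<8^{-j(I)}$, and it has fewer than two partners. An $(i,j)$-tick is \emph{useful} if, just before it, some gap $I$ of class $i$ with $j(I)=j$ is waiting. Fix one such $I$ for each useful tick. Since $I$ is eligible for seeding, the tick seeds a gap $J$ with $\pi(J)\ge\pi(I)$. We make $J$ a partner of $I$ if
\[
J\notin F,\qquad J\text{ is not already a partner of any gap},\qquad\text{and}\qquad\nxt(J)\ge\nxt(I).
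\]
From then on, $J$ is open whenever $I$ is. Let $Q$ consist of $F$ and all partners. Every $I\in F$ has at most two partners, each of weight at most $2w(I)$, so $w(Q)\le5w(F)$. If the third condition fails, then $J$ overtakes $I$. Therefore,
\begin{equation}\label{eq:useful}
\text{a gap $J$ seeded by a useful tick of level $j$ satisfies $J\in Q$ or $j\ge j^*(J)$.}
\end{equation}

\smallskip\noindent
{\bf Clock time when some gap is waiting.}
The $(i,j)$-ticks divide the clock into \emph{$(i,j)$-periods} of length at most $2^{-j}W_i$. Call such a period \emph{busy} if the clock runs in it while a gap $I$ of class $i$ with $j(I)=j$ is waiting. It suffices to bound the total length of the busy periods over all $i$ and $j$.

If a busy period does not end in a useful tick, then we charge it to a gap $I$ that makes it busy. Either the input has ended, or $I$ has stopped waiting by the end of the period and will never wait again. So each $I\in F$ is charged at most once in this way, for an amount of at most $2^{-j}W_i\le w(I)$.

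If a busy period ends in a useful tick of level $j$, then we charge it to the seeded gap $J$. The amount is at most $2\cdot2^{-j}w(J)$. A gap is seeded at most once per level, since it is ineligible afterwards. Summing over $j\ge1$, a gap $J\in Q$ is charged at most $2w(J)$. By~\eqref{eq:useful}, a gap $J\notin Q$ is charged at most $4\cdot2^{-j^*(J)}w(J)$. The busy periods thus have total length at most
\begin{equation}\label{eq:waiting}
11\,w(F)+4\sum_Jw(J)\,2^{-j^*(J)}.
\end{equation}

\smallskip\noindent
{\bf Clock time when no gap is waiting.}
Consider such a moment during request $t$. We \emph{represent} a gap $I\in F\cap A_t$ by itself if $j(I)>h$ or $x_I\ge8^{-j(I)}$. Otherwise $I$ has two partners, and we represent it by them. The representatives are open and distinct, and their total size is at least $s(F\cap A_t)\ge d_t$. By Lemma~\ref{lem:rates}(b), they together earn credit at rate at least $1$. So the clock time in question is at most the total credit that gaps earn while they are representatives.

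We bound this credit separately for each represented gap $I$, using~\eqref{eq:credit}. If $j(I)>h$, then it is at most $(3h+1)w(I)$. Otherwise, $I$ is only ever represented by itself and its partners. These gaps have total weight at most $5w(I)$, and each has value at least $8^{-j(I)}$ while it represents $I$. So they earn at most $15j(I)\,w(I)$ credit in this role. In both cases, the credit is at most $15\,w(I)\min\{j(I),h\}$. Summing over $I\in F$ and adding~\eqref{eq:waiting} proves the proposition.
\end{proof}

\subsection{Rounding}\label{sec:round}
We now prove Lemma~\ref{lem:round}. We maintain $N$ deterministic solutions, called \emph{copies}, and follow one of them chosen at random. Every copy evicts $S$ and must cover the remaining deficit $D$. We use one scheme for the case where the safety condition is met by small gaps, and another for the case where it is met by large gaps. The first is the balancing method of~\cite{BBNw,BBNg}.

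The \emph{group} of a gap $I$ is $\lfloor\log_2s(I)\rfloor$, and its \emph{tier} is $\lfloor\log_2w(I)\rfloor$. (The classes play no role here.) An unsaturated open gap $I$ owns $Nx_I$ \emph{units}, which inherit its size, group, and tier. When $x_I$ increases to a value below $1$, we insert the new units one at a time. When $I$ saturates or closes, we delete its units one at a time. Each insertion or deletion is an \emph{update} of $I$. The number of updates of $I$ is at most $2N$ times its final value.

\begin{lemma}\label{lem:small}
Let $z_g$ be the total value of the unsaturated open gaps in group $g$. We can maintain sets $X_1,\dots,X_N$ of unsaturated open gaps such that every $X_b$ contains at least $\lfloor z_g\rfloor$ gaps of every group $g$. An update of $I$ adds gaps of total weight at most $5w(I)$ to these sets.
\end{lemma}
\begin{proof}
Fix a group, and let $U_c$ be the number of its units in tiers at least $c$. The \emph{quota} of copy $b$ in tier $c$ is the number of integers in $(U_{c+1},U_c]$ that are congruent to $b$ modulo $N$. Quotas in the same tier differ by at most $1$, and the quotas of each copy sum to at least $\lfloor z_g\rfloor$. We maintain two invariants: a gap with $u$ units lies in exactly $u$ sets, and every set contains exactly its quota of gaps from each tier of the group.

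On an update of a gap $I$ in tier $c_0$, we first add $I$ to a set that lacks it, or remove $I$ from a set that contains it. Tiers above $c_0$ are unaffected. The interval of tier $c_0$ gains or loses one integer, and the interval of each lower tier shifts by one. So in each tier $c\le c_0$, either all quotas are met, or exactly one copy $b$ is one above its quota and exactly one copy $b'$ is one below. In the latter case, $X_b$ has more gaps of this tier than $X_{b'}$, so we can move one that $X_{b'}$ lacks from $X_b$ to $X_{b'}$. The total weight added is at most $w(I)+\sum_{c\le c_0}2^{c+1}\le5w(I)$.
\end{proof}

For the second scheme, we would like to give each copy one of the $N$ largest units. However, updates of large cheap gaps could then repeatedly displace and restore a small expensive gap. We avoid this by building the assignment tier by tier, so that no tier depends on the cheaper ones.

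\begin{lemma}\label{lem:large}
We can maintain sets $Y_1,\dots,Y_N$ of unsaturated open gaps with the following property for every $\sigma\geq 1$: if the unsaturated open gaps of size at least $\sigma$ have total value at least $1$, then every $Y_b$ contains one of them. An update of $I$ adds gaps of total weight at most $16w(I)$ to these sets.
\end{lemma}
\begin{proof}
Add $N$ dummy units of size $0$, in a tier above those of all pages. For each $c$ from this tier down to the lowest tier of any page, let $L_c$ consist of the $N$ largest units in tiers at least $c$, with ties broken by insertion time. Every unit of $L_c$ whose tier is above $c$ also belongs to $L_{c+1}$. We maintain bijections $f_c$ from the copies to $L_c$ such that
\begin{equation}\label{eq:inherit}
f_{c+1}(b)\in L_c\quad\Longrightarrow\quad f_c(b)=f_{c+1}(b).
\end{equation}
Since these maps are bijections, if $f_{c+1}(b)\notin L_c$, then $f_c(b)$ has tier exactly $c$. Let $Y_b$ consist of the owners of the non-dummy units $f_c(b)$, over all $c$. A gap of tier $c$ then lies in $Y_b$ if and only if it owns $f_c(b)$. For the lowest $c$, the set $L_c$ consists of the $N$ largest units overall, which gives the required property.

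Now consider an update in tier $c_0$, and use primes for the new state. Nothing changes for $c>c_0$. For $c\le c_0$, the set $L'_c$ differs from $L_c$ by at most one exchange. We define $f'_c$ for $c=c_0,c_0-1,\dots$ as follows:
\begin{enumerate}
\item If $f'_{c+1}(b)\in L'_c$, set $f'_c(b)=f'_{c+1}(b)$.
\item Otherwise, if $f_c(b)$ has tier $c$ and belongs to $L'_c$, set $f'_c(b)=f_c(b)$.
\item Match the remaining copies to the remaining units of $L'_c$ arbitrarily.
\end{enumerate}
The first two rules assign units of different tiers, so $f'_c$ is a bijection, and it satisfies~\eqref{eq:inherit}.

At most one copy $b$ has $f_c(b)\in L_c\setminus L'_c$, and at most one has $f_{c+1}(b)\in L'_c\setminus L_c$. Consider any other copy $b$ with $f'_{c+1}(b)=f_{c+1}(b)$. If $f_{c+1}(b)\in L_c$, then the first rule applies to $b$, and otherwise the second rule applies. In both cases, $f'_c(b)=f_c(b)$. By induction, $f'_c$ and $f_c$ differ on at most $2(c_0-c+1)$ copies. Only these copies can gain a gap of tier $c$, and each gains at most one. So the total weight added is at most
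\[
\sum_{c\le c_0}2(c_0-c+1)\,2^{c+1}=16\cdot2^{c_0}\le16w(I).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Choose a copy $b$ uniformly at the start, and let $E_t=S\cup X_b\cup Y_b$ at the end of step $t$. To show $s(E_t)\ge d_t$, we may assume $D>0$, and we must show that $s(X_b\cup Y_b)\ge D$.

If the groups with $2^g>D$ have total value $\sum z_g\geq 1$, then $Y_b$ contains a gap of size greater than $D$, by Lemma~\ref{lem:large}. Otherwise, these groups contribute less than $1$ to the sum in the safety condition. The remaining groups then satisfy $\sum s(I)x_I\ge6D$, and hence $\sum_{2^g\le D}2^gz_g\ge3D$. By Lemma~\ref{lem:small},
\[
s(X_b)\ge\sum_{g\ge0:\ 2^g\le D}2^g(z_g-1)\ge3D-2D=D.
\]

Summed over all copies, a gap $I$ with final value $x_I$ accounts for cost at most $Nw(I)x_I$ by entering $S$, and at most $2Nx_I\cdot21w(I)$ through its updates. Dividing by $N$ proves the lemma.
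\end{proof}

\section{Lower Bounds}\label{sec:lower}
In this section, we prove Theorem~\ref{thm:lower} and the lower bound in Theorem~\ref{thm:bitfault}. A competitive guarantee may now include an additive constant that depends on the pages but not on the requests. The total weights fetched and evicted differ by at most such a constant, so we may charge for either. With $m+1$ unit-size pages and a cache of size $m$, an algorithm can be described by the position of its \emph{hole}, the one page that it leaves out. Our starting point is the following result.

\begin{lemma}[{\cite[Section 2]{JPS}}]\label{lem:jps}
There is an integer constant $\gamma\ge2$ such that the following holds. For weighted paging with exact PRP, a cache of size $m$, and pages $a_0,\dots,a_m$ with $w(a_i)=\gamma^i$, every deterministic algorithm has competitive ratio $\Omega(m)$, and every randomized algorithm has competitive ratio $\Omega(\log m)$.
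\end{lemma}

\subsection{Weighted Paging}
Here, a class consists of all pages of one weight. We treat the dependence on $\ell$ and on $\rho$ separately. Theorem~\ref{thm:lower} follows by taking the larger of the two bounds, since it is trivial when $\min\{k,\ell+\rho\}$ is bounded. In both constructions, $k-m$ \emph{heavy} pages leave only $m$ useful slots for $m+1$ \emph{light} pages. The first lemma was also observed in~\cite{BCKPV}.

\begin{lemma}
Let $\ell\ge3$ and $m=\min\{k,\ell-2\}$. With exact predictions and at most $\ell$ weights, the deterministic ratio is $\Omega(m)$ and the randomized ratio is $\Omega(\log m)$.
\end{lemma}
\begin{proof}
The light pages are those of Lemma~\ref{lem:jps}, and the heavy pages have weight $2\gamma^m$. Given an input on the light pages, we request all heavy pages in a fixed order after each of its requests. Exact predictions for the new input can be computed online from the original ones, and the optimal eviction cost does not increase.

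Let $\ALG$ be an algorithm for the new input. Call step $t$ of the original input \emph{full} if $\ALG$ holds all heavy pages just after serving $p_t$. At a full step, we put the hole on a light page that $\ALG$ lacks, without moving it if possible. At any other step, we put it on any page except $p_t$. If the hole moves between two consecutive full steps, then $\ALG$ has fetched the old hole in between. A step that is not full is followed by a heavy fetch, which pays for the moves at that step and the next. So we serve the original input at no greater fetching cost than $\ALG$, up to an additive constant, and Lemma~\ref{lem:jps} applies.
\end{proof}

\begin{lemma}\label{lem:errorlower}
Let $1\le m\le k$. With two weights, the deterministic ratio is $\Omega(m)$ on inputs with $\eps\le5m\cdot\OPT$, and the randomized ratio is $\Omega(\log m)$ on inputs with $\eta\le25m^4\cdot\OPT$.
\end{lemma}
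\begin{proof}
Light pages have weight $1$, and heavy pages have weight $m+2$. A \emph{sweep} requests all pages of one kind in a fixed order. The input consists of arbitrarily many \emph{rounds}, each with four parts:
\begin{enumerate}
\item a light sweep;
\item a \emph{core}, which is a sequence of light requests of fixed length that omits some light page $q$;
\item a second light sweep;
\item a heavy sweep.
\end{enumerate}
In the first two parts we predict $\pi_t=t+1$. In the last two parts we predict the first request for the page in the next round, which is exact. (In the last round, we act as if another round followed.) These predictions depend only on $t$, so they reveal nothing about the cores.

Every round requests $k+1$ pages, so $\OPT$ is at least the number of rounds. It is also at most five times that number. Indeed, during each light sweep we can put the hole on its last page for one step and then on its first page, and during the core we can put the hole on $q$.

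Against a deterministic algorithm, the core has $m$ requests. Each is for a light page that the algorithm lacks, or for an arbitrary light page if there is none. Either all $m$ requests are misses, or a heavy page is missing at some point and is fetched later in the round. So the algorithm pays at least $m$ per round for fetches. By Lemma~\ref{lem:errors}, only light requests can be surprises, and there are $3m+2\le5m$ of them per round.

Against a randomized algorithm, we choose an independent uniformly random ordering $q_1,\dots,q_{m+1}$ of the light pages in every round. The core has $m$ stages, and stage $i$ requests $q_1,\dots,q_i$. Condition on everything before stage $i$. If a light page is missing, then the stage causes a miss with probability at least $1/(m+2-i)$. Otherwise, a heavy page is missing and will be fetched later in the round; one such fetch suffices to assign cost $1$ to every stage of the round. So the expected cost per round is at least
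\[
\sum_{i=1}^m\frac1{m+2-i}=\Omega(\log m).
\]
The first three parts of a round have total length $(m+1)(m+4)/2\le5m^2$. This bounds both the number of inexact predictions in the round and the error of each. Hence $\eta\le25m^4\cdot\OPT$ for every outcome, and some fixed outcome attains the lower bound.
\end{proof}

To obtain Theorem~\ref{thm:lower} for $\rho\geq 75$, we apply Lemma~\ref{lem:errorlower} with $m=\min\{k,\lfloor\rho/5\rfloor\}$ in the deterministic case and $m=\min\{k,\lfloor(\rho/75)^{1/4}\rfloor\}$ in the randomized case. In the latter case, $\eps\le3\eta\le\rho\cdot\OPT$.

\subsection{The Bit and Fault Models}
We now embed the instance of Lemma~\ref{lem:jps}, with $m=\Theta(\log k)$, in each of the two models. This gives the lower bound $\Omega(\log\log k)$ and completes the proof of Theorem~\ref{thm:bitfault}. We assume that $k$ is sufficiently large.

\begin{lemma}
In the Bit model with exact PRP, every randomized algorithm has competitive ratio $\Omega(\log\log k)$.
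\end{lemma}
\begin{proof}
Let $m$ be the largest integer for which $Z=\sum_{i=0}^m\gamma^i$ satisfies $Z^2\le k$, and let $q=\lfloor k/Z\rfloor+1$. Give page $a_i$ size and weight $q\gamma^i$. The total size exceeds $k$ by an amount between $1$ and $Z\le q$. So any $m$ pages fit in the cache, but all $m+1$ do not. This is the problem of Lemma~\ref{lem:jps} with all weights scaled by $q$.
\end{proof}

In the Fault model, we simulate a page of weight $\gamma^i$ by $\gamma^i$ small pages. An algorithm can now evict only some of them, but this amounts to a fractional solution of the original problem.

\begin{lemma}
In the Fault model with exact PRP, every randomized algorithm has competitive ratio $\Omega(\log\log k)$.
\end{lemma}
\begin{proof}
Let $m$ be the largest integer with $2m^2\gamma^m\le k$, and let $M=\gamma^m\lfloor k/(m\gamma^m)\rfloor$. Then $M\ge2m\gamma^m$, and so
\[
mM\le k<mM+m\gamma^m\le(m+\tfrac12)M.
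\]
Replace $a_i$ by a set $G_i$ of $\gamma^i$ pages, each of size $M/\gamma^i$. Replace a request for $a_i$ by a \emph{block} that goes through $G_i$ in a fixed order and requests each page $\gamma^{m-i}$ times in a row. All blocks have the same length, so exact predictions for the new input can be computed online from the original ones. Any $m$ of the sets $G_i$ fit in the cache, so the optimal cost does not increase.

Let $\ALG$ be an algorithm for the new input, and let $C$ be its expected number of fetches plus evictions. By Lemma~\ref{lem:jps}, it suffices to serve the original input online at expected cost $O(C)$, up to an additive constant.

Let $a_{i_t}$ be the $t$-th original request, and let $y_i(t)$ be the expected fraction of $G_i$ that is out of the cache after block $t$. The capacity bound gives $\sum_iy_i(t)\ge1/2$. Writing $\|v\|=\sum_i\gamma^i|v_i|$, we have
\[
\sum_t\|y(t)-y(t-1)\|\le C\qquad\text{and}\qquad\sum_t\gamma^{i_t}y_{i_t}(t)\le C.
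\]
The second inequality holds because a page of $G_{i_t}$ that is missing after block $t$ was evicted during that block. Obtain $z(t)$ from $2y(t)$ by moving all of coordinate $i_t$ to coordinate $0$, or to coordinate $1$ if $i_t=0$. Then $z_{i_t}(t)=0$ and $\sum_iz_i(t)\ge1$. Moreover, $\|z(t)-2y(t)\|\le2(1+\gamma)\gamma^{i_t}y_{i_t}(t)$, so the triangle inequality gives $\sum_{t\geq 2}\|z(t)-z(t-1)\|=O(C)$.

Choose $u\in(0,1]$ uniformly at the start. At time $t$, put the hole on $a_i$ for the largest $i$ with $\sum_{j\ge i}z_j(t)\ge u$. This index has $z_i(t)>0$, so it is not $i_t$. The hole leaves $a_i$ only if one of the sums $\sum_{j\ge i}z_j$ and $\sum_{j>i}z_j$ crosses $u$, which has probability at most $2\sum_{j\ge i}|z_j(t)-z_j(t-1)|$. Multiplying by $\gamma^i$ and summing over $i$, the expected cost of step $t\geq 2$ is at most $4\|z(t)-z(t-1)\|$. Summing over $t$ proves the lemma.
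\end{proof}

\section{Conclusion}
We showed that next-arrival predictions replace the cache size $k$ by $\Lambda=\min\{k,\ell+\eps/\OPT\}$ in the classical bounds for weighted paging and generalized caching, and that this is optimal both with and without randomization. In the Bit and Fault models, accurate predictions therefore improve the randomized ratio exponentially.

Our results describe the PRP model only. They do not address the question of Jiang et al.~\cite{JPS} of which other short predictions give a constant ratio for arbitrary weights. Within the PRP model, we have not optimized the constants, and we have not determined the optimal deterministic ratio as a function of $\eta$. The deterministic ratio of the Fault model with exact predictions also remains open: our results place it between $\Omega(\log\log k)$ and $O(\log k)$.

\end{document}
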